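\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TB}{T_{\text{BEC}}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Exact mixing temperature and reentrant miscibility of an impurity in a trapped Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the temperature at which a repulsive impurity mixes with a harmonically trapped Bose gas. We start from the many-body Hamiltonian, with hard spheres allowed, and take the Gross-Pitaevskii limit at temperatures large compared with the level spacing and below the condensation temperature $\TB$. We prove that the potential of mean force of the impurity converges, uniformly on bounded regions, to the trap plus the mean field of the condensate. If the impurity-boson coupling $g_{BI}$ is at least the boson-boson coupling $g$, there is a single continuous transition at $T_m=\TB[1-\Lambda_*a_{\text{ho}}/(Na)]^{1/3}$, provided the bracket is positive. The number $\Lambda_*$ depends only on $g_{BI}/g$, and we bound it explicitly from both sides. The threshold for expulsion lies strictly below $g_{BI}=g$. Between the two, miscibility in a large condensate is reentrant: heating first drives the impurity away from the center and then brings it back.
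\end{abstract}

\maketitle

\noindent\textit{Introduction.}
An impurity in a Bose-Einstein condensate (BEC) probes its host and can serve as a thermometer~\cite{Mehboudi,Wasak}. In a trap, the first question is where the impurity sits. Its expulsion and localization have been studied at zero temperature~\cite{Chin,Kalas,Mistakidis}. For two condensates with the same intraspecies coupling $g$, mean-field theory puts the boundary of miscibility at $g_{BI}=g$~\cite{Ao}. Thermal effects have been included through self-consistent mean-field equations~\cite{VanS,Boudjemaa}.

Pascual \textit{et al.}~\cite{Pascual} simulated an impurity in a bath of $64$ and $128$ bosons with path-integral Monte Carlo (PIMC). They found it centered for $g_{BI}<g$. For $g_{BI}>g$ it was expelled at low temperature and returned to the center at a mixing temperature $T_m<\TB$, which they located to within $0.1\,\TB$. They also estimated its position by minimizing the trap potential plus the mean field of an ideal condensate. The thermometric use of the profile was developed in Ref.~\cite{Wasak}. To our knowledge, no expression for $T_m$ has been derived.

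On the rigorous side, Deuchert, Seiringer and Yngvason~\cite{DSY} obtained the free energy and the one-body density matrix of the bath in the Gross-Pitaevskii (GP) limit. Recent results on local statistics at positive temperature~\cite{DNR} and on impurity dynamics~\cite{LPS} concern mean-field scalings. None of these locates the peak of the impurity density. For $T\sim\TB$, that peak is decided by pointwise variations of relative size $N^{-1/3}$.

In the present work we compute the impurity density to this accuracy and deduce where its peak lies. We obtain $T_m$ exactly in the GP limit, and we prove that it is unique and increases with $g_{BI}$. We also show that an impurity can be expelled for $g_{BI}<g$, and that heating can cause the expulsion.

\noindent\textit{Model.}
We use units $\hbar=m=\omega=k_B=1$, so that $a_{\text{ho}}=1$. The impurity, labeled $0$, and $N$ bosons of the same mass are described by
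\begin{equation}
H=\sum_{j=0}^N h_j+\!\!\sum_{1\le i<j\le N}\!\!V_{BB}(x_i-x_j)+\sum_{j=1}^N V_{BI}(x_0-x_j),
\end{equation}
where $h=-\Delta/2+V$ and $V(x)=r^2/2$, with $r=|x|$ and $x\in\mathbb R^3$. We take $V_{BB}(x)=N^2v(Nx)$ and $V_{BI}(x)=N^2w(Nx)$. Here $v$ and $w$ are fixed radial measurable functions with values in $[0,\infty]$, integrable outside a ball. Their scattering lengths are $\lambda>0$ and $\eta\lambda>0$. With $g=4\pi a$ and $g_{BI}=4\pi a_{BI}$, this means
\begin{equation}
\lambda=Na/a_{\text{ho}},\qquad \eta=g_{BI}/g .
\end{equation}
Hard spheres and the $r^{-12}$ potentials of Ref.~\cite{Pascual} are included.

We work in the canonical ensemble at $T=1/\beta$. With $\TB=[N/\zeta(3)]^{1/3}$, all limits are
\begin{equation}\label{lim}
N\to\infty,\qquad T\to\infty,\qquad T/\TB\to t\in[0,1),
\end{equation}
at fixed $v$ and $w$. We write $f=1-t^3$ for the condensate fraction. Note that $\beta^{-1}=O(N^{1/3})$.

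For $\Lambda>0$, let $\phi_\Lambda>0$ be the normalized GP ground state,
\begin{equation}\label{gp}
(h+u)\phi_\Lambda=\mu\phi_\Lambda,\qquad u=4\pi\Lambda\phi_\Lambda^2 .
\end{equation}
The relevant value will be $\Lambda=\lambda f$, for which $u$ is $g$ times the condensate density.

\noindent\textit{Method.}
Let $Z_M$, $F_M$ and $\gamma_M$ be the partition function, free energy and one-body density matrix of $M\le N$ bosons with the potential $V_{BB}$ and no impurity. Let $F_M^0$ be the ideal-gas free energy. We use the following consequence of Theorem~1.1 of Ref.~\cite{DSY}, with the uniformity in temperature and scattering length stated in its Remarks~1 and~2. If $M/N\to\nu>t^3$, then $F_M=F_M^0+O(N)$ and, in operator norm,
\begin{equation}\label{dsy}
\gamma_M/N\to(\nu-t^3)|\phi_{\Lambda'}\rangle\langle\phi_{\Lambda'}|,\qquad \Lambda'=\lambda(\nu-t^3).
\end{equation}

The rest of the argument uses the Feynman-Kac representation that underlies PIMC~\cite{Ginibre,Ceperley}. We call a path $X:[0,\beta]\to\mathbb R^3$ a \textit{leg}. Let $W_{x,x'}$ be the Wiener measure pinned at $x$ and $x'$. Its mass is the free heat kernel $K^0_\beta(x,x')$. Then $W_x=\int dx'\,W_{x,x'}$ is the law of Brownian motion from $x$, and we write $dX=\int dx\,W_x(dX)$. The kernel of $e^{-\tau h}$ is $K_\tau\le K^0_\tau$. Two legs collide during an interval $J$ with probability
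\begin{equation}
\theta^J_v(X,X')=1-\exp\Big[-\int_J V_{BB}(X_\tau-X'_\tau)\,d\tau\Big].
\end{equation}
We define $\theta_w^J$ in the same way from $V_{BI}$, and omit $J$ when $J=[0,\beta]$. These probabilities are subadditive in $J$.

The unnormalized $n$-body density matrix of the bath is
\begin{align}\label{fk}
G^{(n)}_M(x;x')={}&\frac1{(M-n)!}\sum_{\pi\in S_M}\int d\xi\int\prod_{j}W_{z_j,z'_{\pi(j)}}(dX_j)\nonumber\\
&\times e^{-\sum_j\int V(X_j)}\prod_{i<j}[1-\theta_v(X_i,X_j)],
\end{align}
where $z=(x,\xi)$, $z'=(x',\xi)$, and $\xi$ collects $M-n$ points. Thus $G^{(0)}_M=Z_M$ and $G^{(1)}_M=Z_M\gamma_M$. Let $\langle\cdot\rangle$ be the average over the $N$ legs in $Z_N$. Up to a factor independent of $y$, the impurity density is
\begin{align}
\rho_I(y)&\propto\E\big\{e^{-\int V(Y)}[1-\Theta(Y)]\big\},\label{rho}\\
\Theta(Y)&=1-\Big\langle\prod_j[1-\theta_w(Y,X_j)]\Big\rangle,\nonumber
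\end{align}
where $\E$ averages over a Brownian bridge $Y$ from $y$ to $y$.

The impurity collides with probability $O(\beta)$, so two terms of inclusion-exclusion suffice. We sum each two-body collision to all orders, which produces the scattering length (Appendix~\ref{A}). The main difficulty is to bound the bath density matrices pointwise. This requires control of the canonical chemical potential, which the $O(N)$ estimate of the free energy does not give. We obtain it from a maximum principle in the particle number (Appendix~\ref{B}).

\noindent\textit{Results.}
Our first result gives the profile of the impurity. It is proved in Appendix~\ref{C}.

\begin{theorem}\label{t1}
Let $U=V+\eta u$, with $u$ given by Eq.~\eqref{gp} at $\Lambda=\lambda(1-t^3)$. In the limit~\eqref{lim},
\begin{equation}\label{pmf}
-T\ln\frac{\rho_I(y)}{\rho_I(0)}\to U(y)-U(0)
\end{equation}
uniformly on bounded sets. The global maxima of $\rho_I$ stay bounded and accumulate only at global minima of $U$.
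\end{theorem}

Following Ref.~\cite{Pascual}, we judge miscibility by the position of the peak. We call the impurity \textit{centered} if the global maxima of $\rho_I$ tend to the origin, and \textit{expelled} if they stay away from it. Regard $u$ as a function of $s=r^2/2$, put $u_0=u(0)$, and define
\begin{align}
\kappa(\Lambda)&=\sup_{s>0}\frac{u_0-u(s)}{s},\\
\kappa_0(\Lambda)&=-u'(0)=\tfrac43u_0(\mu-u_0).\label{k0}
\end{align}
The last equality is Eq.~\eqref{gp} at the origin. By Theorem~\ref{t1}, the impurity is centered if $\eta\kappa<1$ and expelled if $\eta\kappa>1$. The Thomas-Fermi approximation gives $\kappa=1$ and hence the familiar criterion $g_{BI}>g$. The true $\kappa$ starts at $0$, rises above $1$, and returns to $1$ as $\Lambda\to\infty$. This leads to the following phase diagram, proved in Appendix~\ref{D}.

\begin{theorem}\label{t2}
(a) Let $\eta\ge1$. The equation $\eta\kappa_0(\Lambda)=1$ has exactly one solution $\Lambda_*(\eta)$. It decreases strictly with $\eta$ and obeys
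\begin{equation}\label{bounds}
1<\frac{8\eta}{\sqrt\pi}\,\Lambda_*(\eta)<\Big[\max\Big(1-\frac1\eta,\frac14\Big)\Big]^{-5/4}.
\end{equation}
If $\lambda\le\Lambda_*$, the impurity is centered for every $t$. If $\lambda>\Lambda_*$, it is expelled for $t<T_m/\TB$ and centered for $t\ge T_m/\TB$, where
\begin{equation}\label{Tm}
\frac{T_m}{\TB}=\Big[1-\Lambda_*(\eta)\frac{a_{\text{ho}}}{Na}\Big]^{1/3}.
\end{equation}
Below $T_m$ the radius of the peak converges to the unique positive solution of $\partial_rU=0$. This radius tends continuously to zero at $T_m$.

(b) The threshold $\eta_c=1/\sup_\Lambda\kappa(\Lambda)$ satisfies $0<\eta_c<1$. For $\eta<\eta_c$ the impurity is centered for all $\lambda$ and $t$.

(c) Let $\eta_c<\eta<1$ and let $\lambda$ be sufficiently large, depending on $\eta$. Then the impurity is centered for $t$ near $0$, expelled on an interval of intermediate $t$, and centered again for $t$ near $1$.
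\end{theorem}

Part (a) shows that $T_m<\TB$, and that $T_m$ increases strictly with $g_{BI}$ and does not depend on the shape of the potentials. In physical units, mixing occurs when the central condensate density $n(0)$ falls to the value at which
\begin{equation}
g_{BI}\,n(0)\,[\mu-g\,n(0)]=\tfrac34(\hbar\omega)^2 .
\end{equation}
The ideal-gas radius of Ref.~\cite{Pascual} vanishes at $Na_{BI}/a_{\text{ho}}=\sqrt\pi/8$. By Eq.~\eqref{bounds}, replacing $N$ in this condition by the condensate number always overestimates $T_m$. The resulting value of $\Lambda_*$ becomes exact as $\eta\to\infty$.

The expulsion at $\eta\le1$ is a thermal effect. For identical $r^{-12}$ potentials, the ground state of $H$ is symmetric in all $N+1$ particles, so at $T=0$ the impurity has the same profile as the bath. For $T\gg1$ it instead follows $U$, which at $\eta=1$ equals $\mu+\Delta\phi_\Lambda/(2\phi_\Lambda)$. The quantum pressure that balances this potential in the condensate no longer acts on the impurity. By Eq.~\eqref{bounds}, the impurity then leaves the center whenever $\lambda f\ge\sqrt{\pi/2}$.

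The simulations of Ref.~\cite{Pascual} with $N=64$ have $\lambda=64/15$. At this $\lambda$, Eqs.~\eqref{bounds} and~\eqref{Tm} give $0.95<T_m/\TB<0.99$ for $\eta=1.5$, and $0.994<T_m/\TB<0.997$ for $\eta=4.5$. The simulated values are $0.6\pm0.1$ and $0.8\pm0.1$. A large difference is to be expected, since $\TB$ is only $3.8\,\hbar\omega$ at $N=64$. There the standard finite-size and interaction shifts~\cite{Dalfovo} each lower the condensation temperature by almost $20\%$. Both shifts vanish in the limit~\eqref{lim}.

\noindent\textit{Conclusions and Discussion.}
We have derived temperature-induced miscibility from the many-body Hamiltonian. Temperature enters the limiting potential only through the condensate number. For $g_{BI}\ge g$ this gives one transition, and Eq.~\eqref{Tm} calibrates the thermometer proposed in Ref.~\cite{Pascual} in terms of a single function $\Lambda_*$. For $g_{BI}$ slightly below $g$ the same mechanism produces reentrance, so a centered impurity need not indicate a warm gas.

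Our results are asymptotic, and we give no rate of convergence. The contrast of the peak is of order $\hbar\omega/k_BT$, so it becomes small in large systems. We have not computed the numerical value of $\eta_c$. The theorems do not cover $k_BT\lesssim\hbar\omega$, $T\ge\TB$, or a finite concentration of impurities. A direct test would be a PIMC study of the left side of Eq.~\eqref{pmf} for increasing $N$ at fixed $Na/a_{\text{ho}}$.

\appendix

\section{Collisions between two paths}\label{A}

For a path $R$, set
\begin{equation}
\Sigma^J_w(R)=\int dx\,\Big\{1-\exp\Big[-\int_JV_{BI}(x+R_\tau)\,d\tau\Big]\Big\},
\end{equation}
and define $\Sigma_v^J$ likewise. This is $\theta^J$ integrated over the relative position of two legs. The next lemma is a version of the Wiener-sausage asymptotics of Spitzer~\cite{Spitzer} and of Kac and Luttinger~\cite{KL}.

\begin{lemma}\label{l1}
Fix $|J|/\beta>0$. Let $B$ be a Brownian motion, and let $B'$ be an independent Brownian motion or closed bridge. Then $\Sigma_w^J(B-B')/(g_{BI}|J|)$ and $\Sigma_v^J(B-B')/(g|J|)$ tend to $1$ in mean square. In particular, both $\Sigma$'s have root mean square $O(\beta/N)$.
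\end{lemma}

\pf First let $B'$ be a Brownian motion, so that $R=B-B'$ has generator $\Delta$. By scaling, $\Sigma_w^J$ has the law of $N^{-3}\sigma_L$. Here $\sigma_L$ is the same functional built from $w$ over the time $L=N^2|J|\to\infty$. It has a finite second moment because $w$ is integrable outside a ball.

View $w$ as a collision rate. Let $P_L(x)$ be the probability that $R$, started at $x$, collides before time $L$, so that $\E\sigma_L=\int P_L$. Then $1-P_\infty$ is the zero-energy scattering solution, and $-\Delta P_\infty$ is a positive measure of mass $4\pi\eta\lambda$. The probability of colliding before $L$ and never afterwards is $P_\infty-e^{L\Delta}P_\infty$, which has integral $4\pi\eta\lambda L$. By time reversal, the probability of colliding both before and after $L$ has integral $\int P_LP_\infty$. This is at most $\epsilon\int P_L+C_\epsilon$, since $P_\infty$ vanishes at infinity. Hence $\E\sigma_L/L\to4\pi\eta\lambda$.

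By subadditivity, $\sigma_L$ is at most a sum of $\lceil L/L_0\rceil$ independent copies of $\sigma_{L_0}$. Taking $L_0$ large shows that the positive part of $\sigma_L/L-4\pi\eta\lambda$ vanishes in mean square. The negative part is bounded and its mean tends to zero, so it vanishes in mean square too.

If $B'$ is a closed bridge, only the law of the total displacement of $R$ changes, from $K^0_{2\beta}$ to $K^0_\beta$. The ratio of these densities is at most $2^{3/2}$, so the convergence persists. The proof for $v$ is the same. \epf

\section{Density matrices of the bath}\label{B}

We first record inequalities of Ginibre type~\cite{Ginibre}. In Eq.~\eqref{fk}, the leg starting at $x_1$ ends either at some $x'_j$ or at an integrated point. Dropping its factors $1-\theta_v$ gives
\begin{align}\label{up}
G^{(n)}_M(x;x')\le{}&\int d\xi\,K_\beta(x_1,\xi)\,G^{(n)}_{M-1}(\xi,x_2,\dots;x')\\
&+\sum_jK_\beta(x_1,x'_j)\,G^{(n-1)}_{M-1}(x_2,\dots;x'\setminus x'_j).\nonumber
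\end{align}
By symmetry and time reversal, the same holds in each of the $2n$ variables.

More generally, select $n$ legs and drop all their interactions. Summing over permutations, the remaining $M$ legs contribute the antinormally ordered kernel
\begin{equation}
D^{(n)}_M(x;x')=\text{Tr}\Big[e^{-\beta H_M}\prod_i\hat a(x_i)\prod_j\hat a^\dagger(x'_j)\Big],
\end{equation}
where $H_M$ is the bath Hamiltonian. It is evaluated with $x$ at the ends of the selected legs and $x'$ at the points to which they must connect. Thus $D^{(1)}_M=G_M^{(1)}+\delta(x-x')Z_M$. Likewise, $D^{(2)}$ is $G^{(2)}$ plus four terms $\delta\,G^{(1)}$ and two terms $\delta\,\delta\,Z$. Each $\delta$ joins an unprimed variable to a primed one.

Let $G_M^{(1)}[\mathcal F]$ denote Eq.~\eqref{fk} with a functional $\mathcal F\ge0$ of the first leg inserted. From $0\le1-\prod(1-\theta)\le\sum\theta$ we obtain
\begin{align}\label{two}
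0\le{}&\int W_x(dX)\,\mathcal F(X)\,e^{-\int V(X)}D^{(1)}_{M-1}(X_\beta;x')\nonumber\\
&-G^{(1)}_M[\mathcal F](x;x')\nonumber\\
\le{}&\int W_x(dX)\,dX'\,\mathcal F(X)\,\theta_v(X,X')\nonumber\\
&\times D^{(2)}_{M-2}(X_\beta,X'_\beta;x',X'_0).
\end{align}
Also, $Z_N\langle\sum_j\mathcal F(X_j)\rangle=\int dx\,G_N^{(1)}[\mathcal F](x;x)$, and
\begin{align}\label{pair}
Z_N\Big\langle\sum_{i\ne j}\mathcal F(X_i)\mathcal F(X_j)\Big\rangle\le{}&\int dX\,dX'\,\mathcal F(X)\mathcal F(X')\\
&\times D^{(2)}_{N-2}(X_\beta,X'_\beta;X_0,X'_0).\nonumber
\end{align}

Iterating Eq.~\eqref{up} produces ratios $Z_{M-j}/Z_M$ that are not yet under control. We therefore fix a constant $A\ge2$ and introduce the envelope
\begin{equation}
\bar Z_M=e^{-A\beta M}\max_{0\le M'\le N}e^{A\beta M'}Z_{M'} .
\end{equation}
It satisfies $Z_M\le\bar Z_M$ and $\bar Z_{M-j}=e^{A\beta j}\bar Z_M$. In the next three lemmas, $C$ and $c$ are independent of $A$, while $N$ must be large depending on $A$.

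\begin{lemma}\label{l2}
Fix $f'<f$. For $(1-f')N\le M\le N$ and $n=1,2$, we have $G^{(n)}_M\le CN^n\bar Z_M$ at every point.
\end{lemma}

\pf Let $\ell=\lceil1/(A\beta)\rceil=o(N)$, and apply Eq.~\eqref{up} $\ell$ times in each variable. This lowers $M$ by at most $4\ell$, which changes $\bar Z_M$ by at most a factor $e^8$. We have
$\sum_{j\ge1}\sup K_{j\beta}\le C\beta^{-3/2}=o(N)$,
and $K_\tau$ does not increase the supremum norm. For $n=1$, the terms arising from the second line of Eq.~\eqref{up} therefore total $o(N)\bar Z_M$. For $n=2$ they total $o(N^2)\bar Z_M$, by the case $n=1$ with a slightly larger $f'$.

The remaining term is $Z_{M-2n\ell}$ times a normally ordered thermal average of $n$ operators $\hat a^\dagger(b)$ and $n$ operators $\hat a(b)$. The functions $b=K_{\ell\beta}(x,\cdot)$ obey $\|b\|_1\le1$ and $\|b\|_2\le CA^{3/4}$. Write $b=\alpha\phi_{\Lambda'}+b^\perp$, with $\phi_{\Lambda'}$ the condensate mode in Eq.~\eqref{dsy}. Then $|\alpha|\le\sup\phi_{\Lambda'}\le C$.

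For an operator $O$, let $\|O\|_\beta^2$ be the thermal average of $O^\dagger O$. Equation~\eqref{dsy} gives $\|\hat a(b^\perp)\|_\beta=o(\sqrt N)$, uniformly in $x$ and, by passing to subsequences, in $M$. Hence $\|\hat a(b)\|_\beta\le C\sqrt N$. Since there are at most $N$ particles,
\begin{align*}
\|\hat a(b)\hat a(\tilde b)\|_\beta&\le\sqrt N\big[\,|\alpha|\,\|\hat a(\tilde b)\|_\beta+\|\tilde b\|_2\|\hat a(b^\perp)\|_\beta\big]\\
&\le CN .
\end{align*}
The Cauchy-Schwarz inequality completes the proof. \epf

\begin{lemma}\label{l3}
For $(1-f/2)N\le M\le N$, at every point,
\begin{equation}\label{rec}
0\le K_\beta\big(Z_{M-1}+G^{(1)}_{M-1}\big)-G^{(1)}_M\le C\beta N\bar Z_M .
\end{equation}
\end{lemma}

\pf Use Eq.~\eqref{two} with $\mathcal F=1$ and $\theta_v\le\theta_v^{[0,\beta/2]}+\theta_v^{[\beta/2,\beta]}$. Note that $K^0_{\beta/2}\le CN$.

For the first interval, integrate over the second halves of both legs. This convolves $D^{(2)}$ with $K^0_{\beta/2}$ in both unprimed variables. By Lemma~\ref{l2}, the result is at most $CN^2\bar Z_M$. What remains is a Brownian motion from $x$ and a path with measure $dX'$. Their collision integral is $O(\beta/N)$ by Lemma~\ref{l1}.

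For the second interval, integrate over the first halves. The point $X_{\beta/2}$ acquires the probability density $K^0_{\beta/2}(x,\cdot)$. The kernel $D^{(2)}$ is convolved in $X'_0$, after which it is at most
\begin{equation*}
C\bar Z_M\big[N^2+N\delta(X_\beta-x')+N\delta(X'_\beta-x')\big].
\end{equation*}
The first term is handled as before. In the other two, bound the density of $X_{\beta/2}$ by $CN$. One half-leg is then a Brownian motion run backward from $x'$, and the other has measure $dX$. Lemma~\ref{l1} applies again. \epf

\begin{lemma}\label{l4}
If $A$ is large enough, then $\bar Z_N\le CZ_N$.
\end{lemma}

\pf Let $M_*$ maximize $e^{A\beta M}Z_M$ on $0\le M\le N$. Then $\bar Z_{M_*}=Z_{M_*}$ and $F_{M_*}\le F_N-A(N-M_*)$. On the other hand,
\begin{equation*}
F_{M_*}\ge F^0_{M_*}\ge F^0_N-\tfrac32(N-M_*).
\end{equation*}
Here the first step uses $v\ge0$, and the second follows by adding particles to the oscillator ground state $\chi$. Hence $(A-\frac32)(N-M_*)\le F_N-F_N^0\le CN$. For large $A$ this gives $M_*\ge(1-f/2)N$.

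Set $y_M=\langle\chi|G^{(1)}_M|\chi\rangle/(N\bar Z_M)$. The functions $\chi$ and $\phi_{\Lambda'}$ are positive, so Eq.~\eqref{dsy} gives $y_{M_*}\ge c>0$. Testing Eq.~\eqref{rec} with $\chi$, which is integrable, yields
\begin{equation*}
y_M\ge e^{(A-3/2)\beta}y_{M-1}-C\beta .
\end{equation*}
Choose $A$ so that $(A-\frac32)c\ge C$. By induction, $y_M\ge c$ for $M_*\le M\le N$. Since $y_N\le Z_N/\bar Z_N$, the claim follows. \epf

We now fix such an $A$. For $N-2/\beta\le M\le N$, Lemmas~\ref{l2} and~\ref{l3} then hold with $Z_N$ in place of $\bar Z_M$, and $Z_M\le CZ_N$.

\begin{lemma}\label{l5}
Let $\Gamma_M=G^{(1)}_M/(NZ_N)$ and $\Lambda=\lambda f$. Then $\Gamma_N(x;x')$ and $\Gamma_{N-1}(x;x')$ converge to $f\phi_\Lambda(x)\phi_\Lambda(x')$, uniformly on bounded sets.
\end{lemma}

\pf The $\Gamma_M$ are uniformly bounded in the range just stated. Since $\beta^{-3/2}/N=O(\beta)$, Eq.~\eqref{rec} reads $\Gamma_M=K_\beta\Gamma_{M-1}+O(\beta)$ in supremum norm. For $M=N$ or $N-1$ and $\epsilon=j\beta\le1$, iteration gives
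\begin{equation*}
\Gamma_M=K_\epsilon\Gamma_{M-j}+O(\epsilon).
\end{equation*}
For $\epsilon$ bounded away from zero, the first term is locally equicontinuous in $x$, uniformly in $x'$ and $N$. As $\epsilon$ is arbitrary, $\Gamma_N$ and $\Gamma_{N-1}$ are asymptotically equicontinuous in $x$, and by symmetry also in $x'$. This upgrades Eq.~\eqref{dsy} to locally uniform convergence of $\Gamma_N$. Finally, $\Gamma_N=K_\beta\Gamma_{N-1}+O(\beta)$ and $K_\beta$ is an approximate identity, so $\Gamma_{N-1}$ has the same limit. \epf

\section{Density profile of the impurity}\label{C}

We prove Theorem~\ref{t1}. Estimates are uniform for $y$ in a bounded set. Let $J$ be either $[0,\beta]$ or $J_\delta=[\delta\beta,(1-\delta)\beta]$, with $0<\delta<1/2$ fixed. Define
\begin{equation}
I^J=N\,\E\int dX\,\theta_w^J(Y,X)\,e^{-\int V(X)}\,\Gamma_{N-1}(X_\beta;X_0).
\end{equation}
We claim that
\begin{equation}\label{I}
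I^J=|J|\,[\eta u(y)+o(1)].
\end{equation}
Write $X=x+B$ with $B_0=0$, and fix $\epsilon>0$. The event that $|B|$ or $|Y-y|$ ever exceeds $\epsilon$ has vanishing probability. By Lemma~\ref{l1} and the Cauchy-Schwarz inequality, it contributes $o(\beta)$. Off this event, the starting points with $|x-y|>3\epsilon$ contribute at most
\begin{equation*}
CN\beta\int_{r>\epsilon}V_{BI}=C\beta\int_{r>N\epsilon}w=o(\beta).
\end{equation*}
These two estimates also hold for $N\,\E\Sigma_w^J$. In the remaining part, $X$ stays within $4\epsilon$ of $y$. Lemmas~\ref{l1} and~\ref{l5}, followed by $\epsilon\to0$, give $I^J/|J|\to Ng_{BI}f\phi_\Lambda(y)^2=\eta u(y)$. This is Eq.~\eqref{I}.

For an upper bound, use $\Theta\le\langle\sum_j\theta_w(Y,X_j)\rangle$ and the first inequality in Eq.~\eqref{two}. Then $\E\Theta$ is at most $I^{[0,\beta]}$ plus the contribution of legs that close on themselves. On each half of $[0,\beta]$, the measure $dx\,W_{x,x}$ is at most $C\beta^{-3/2}dX$. The closed legs thus contribute $O(\beta^{-1/2}/N)=o(\beta)$.

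For a lower bound, set $\theta_j=\theta_w^{J_\delta}(Y,X_j)$ and use $\Theta\ge\langle\sum_j\theta_j-\sum_{i<j}\theta_i\theta_j\rangle$. Equations~\eqref{two} and~\eqref{pair} give
\begin{align*}
\E\Theta\ge I^{J_\delta}-\frac1{Z_N}\E\int dX\,dX'\,D^{(2)}_{N-2}\;\theta_w^{J_\delta}(Y,X)&\\
\times\big[\theta_w^{J_\delta}(Y,X')+\theta_v(X,X')\big]&,
\end{align*}
where $D^{(2)}$ has the arguments of Eq.~\eqref{pair}. Insert $\theta_v\le\theta_v^{[0,(1-\delta)\beta]}+\theta_v^{[\delta\beta,\beta]}$. In each resulting term, the collision factors ignore either the first or the last interval of length $\delta\beta$ of both legs. Integrating over those pieces convolves $D^{(2)}$ with $K^0_{\delta\beta}$ in both primed or both unprimed variables. The result is at most $C_\delta N^2Z_N$. We then integrate over the positions of $X'$ and $X$, in that order. The subtracted term is at most
\begin{equation*}
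C_\delta N^2\,\E\big\{\Sigma_w(B-Y)\,[\Sigma_w(B'-Y)+\Sigma_v(B'-B)]\big\},
\end{equation*}
where $B$ and $B'$ are independent Brownian motions. This is $O(\beta^2)$ by Lemma~\ref{l1} and the Cauchy-Schwarz inequality. Letting $\delta\to0$ after $N\to\infty$, we conclude that $\E\Theta=\beta\eta u(y)+o(\beta)$.

The trap factor obeys $\E e^{-\int V(Y)}=1-\beta V(y)+o(\beta)$. Since $\Theta^2\le\Theta$, the Cauchy-Schwarz inequality gives $\E[(1-e^{-\int V(Y)})\Theta]=O(\beta^{3/2})$. The right side of Eq.~\eqref{rho} therefore equals $1-\beta U(y)+o(\beta)$, which proves Eq.~\eqref{pmf}. For every $y$ it is also at most
\begin{equation*}
K_\beta(y,y)/K^0_\beta(y,y)\le e^{-|y|^2\tanh(\beta/2)} .
\end{equation*}
For large $N$ this excludes global maxima with $V(y)>U(0)+1$. The statement about the maxima follows. \epf

\section{Density profile of the condensate}\label{D}

We prove Theorem~\ref{t2}, using standard properties of the GP ground state~\cite{LSY}. The function $u$ is smooth, positive, nonincreasing and rapidly decaying. Both $u$ and $\mu$ depend continuously on $\Lambda$, and $\mu\to\infty$ as $\Lambda\to\infty$. The variational principle gives $\mu<u_0+3/2$.

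Primes denote derivatives in $s$, so that $\Delta=2s\partial_s^2+3\partial_s$. Set $p=-u'\ge0$, $q=p/(2u)$ and $q_0=q(0)$. Equation~\eqref{gp} becomes
\begin{equation}\label{ric}
\tfrac32q+sq'-sq^2=\mu-s-u .
\end{equation}
At $s=0$ this gives $q_0=\frac23(\mu-u_0)$ and $\kappa_0=2u_0q_0$, which is Eq.~\eqref{k0}. Differentiating, and then substituting $q=p/(2u)$, we find
\begin{align}
(s^{5/2}uq')'&=s^{3/2}u\,\mathcal R,\qquad \mathcal R=q^2+p-1,\label{eq}\\
\Big(\frac{s^{5/2}p'}{u^2}\Big)'&=\frac{s^{3/2}}{u^2}\Big[2u(p-1)-\frac{2p^2}{u}-\frac{sp^3}{u^2}\Big].\label{ep}
\end{align}

\textit{Step 1: Gaussian bounds.} We show that $q'>0$. Otherwise let $s_1\ge0$ be the first point with $q'\le0$. Equation~\eqref{eq} forces $\mathcal R(s_1)\le0$. Since $\mathcal R'=2(q+u)q'-4uq^2$, both $\mathcal R$ and $q'$ are negative for all $s>s_1$. Then $q'\le-c/(s^{5/2}u)$ at large $s$, which contradicts $q\ge0$. In particular $\mathcal R(0)=\frac52q'(0)>0$, that is,
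\begin{equation}\label{q1}
q_0^2>1-\kappa_0,
\end{equation}
and so $q_0>0$. Also $q<1$. Otherwise Eq.~\eqref{ric} would give $q'\ge cq^2$ at large $s$, and $q$ would blow up.

Hence $u_0e^{-2s}<u<u_0e^{-2q_0s}$ for $s>0$. Integrating with $\int u\,d^3x=4\pi\Lambda$, we obtain
\begin{equation}\label{gauss}
\kappa_0\le\kappa\le2u_0<\frac{8\Lambda}{\sqrt\pi}<\kappa_0\,q_0^{-5/2}.
\end{equation}

\textit{Step 2: Convexity.} The right side of Eq.~\eqref{ep} is negative wherever $s>0$ and $p\le1$. So once $p\le1$ and $p'\le0$, the function $p$ decreases strictly from there on. At the origin, $5p'(0)=4u_0(\kappa_0-1)-4\kappa_0^2/u_0$. Two facts follow. If $\kappa_0\le1$, then $u$ is strictly convex in $s$, and $\kappa=\kappa_0$. If $0<k\le1$ and $\kappa_0>k$, then $p$ takes the value $k$ exactly once, crossing it downward.

\textit{Step 3: If $\kappa_0\le1$, then $q_0>1/2$.} Let $e(z)$ be the ground-state energy of $-\Delta/2+(s-z)_+$. It decreases with $z$. By scaling, $ze(z)$ is the ground-state energy of $-\Delta/2+z^2(s-1)_+$, which increases with $z$.

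To bound $e(1)$, take the positive function $\exp(-\int_0^s\tilde q)$ with $\tilde q=\min(\frac12+\frac s5,\frac{17}{20})$. Its local energy is $\frac32\tilde q+s\tilde q'-s\tilde q^2+(s-1)_+$. For $0<s<7/4$ this exceeds $3/4$ by
\begin{equation*}
s(\tfrac12-\tilde q^2)+(s-1)_+>0 .
\end{equation*}
Indeed, $\tilde q^2\le0.49$ on $[0,1]$, and on $[1,7/4]$ the expression is concave and positive at both ends. For $s>7/4$ the local energy is $0.275+0.2775\,s>3/4$. Averaging the local energy against the product of this function and the ground state gives $e(1)>3/4$.

If $\kappa_0\le1$, convexity gives $u\ge(u_0-s)_+$, and hence $\mu-u_0\ge e(u_0)$. Were $u_0\ge1$, we would have $\kappa_0\ge\frac43u_0e(u_0)\ge\frac43e(1)>1$. So $u_0<1$ and $q_0\ge\frac23e(1)>\frac12$. By Eq.~\eqref{gauss}, it follows that $\kappa_0>1$ whenever $\Lambda\ge\sqrt{\pi/2}$.

\textit{Step 4: Each value $k\in(0,1]$ of $\kappa_0$ is taken at most once.} The rescaled function $\Psi(s)=[u(u_0s)/u_0]^{1/2}$ obeys $\Psi(0)=1$ and
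\begin{equation}\label{sc}
-\tfrac12\Delta\Psi+u_0^2(s+\Psi^2-1)\Psi=\tfrac34\kappa_0\Psi .
\end{equation}
Suppose two ground states $\Psi$ and $\tilde\Psi$ have $\kappa_0=k$. If their central values agree, they solve the same initial-value problem and coincide. So let $\tilde u_0>u_0$.

By Step 2, $S=s+\Psi^2-1$ and its analogue $\tilde S$ are positive for $s>0$. Near $s=0$ both behave as $(1-k)s$ if $k<1$, and as $2s^2/5$ if $k=1$. Hence $\tilde u_0^2\tilde S>u_0^2S$ for small $s>0$. Now
\begin{equation*}
\partial_r\big[r^2\Psi^2\partial_r(\tilde\Psi/\Psi)\big]=2r^2\Psi\tilde\Psi\,(\tilde u_0^2\tilde S-u_0^2S).
\end{equation*}
While the right side is positive, $\tilde\Psi/\Psi$ increases from $1$. This keeps $\tilde S>S$, so the right side stays positive. The bracket is therefore positive and increasing for all $r$. This contradicts the decay of $\Psi$ and $\tilde\Psi$.

By Eq.~\eqref{gauss}, $\kappa_0\to0$ as $\Lambda\to0$. Continuity and Steps 3 and 4 now give a number $\Lambda_1<\sqrt{\pi/2}$ with two properties. On $(0,\Lambda_1]$ the function $\kappa_0$ increases strictly from $0$ to $1$. For all $\Lambda>\Lambda_1$ we have $\kappa_0>1$.

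\textit{Step 5: $\kappa\to1$ as $\Lambda\to\infty$.} Let $\varphi$ be the Dirichlet ground state of the unit ball about a point $x$, normalized by $\varphi(x)=1$. Let $c$ be the largest number with $c\varphi\le\sqrt u$. At a point of contact, Eq.~\eqref{gp} gives $c^2\ge u\ge\mu-V-\pi^2/2$. Since $u(x)\ge c^2$, we obtain $u\ge\mu-s-C\sqrt\mu$. As $0<\mu-u_0<3/2$, this means $\Psi^2\ge1-s-o(1)$ uniformly in $s$.

Fix $k>1$ and $s_0=1/(2k)$. For large $\Lambda$ we already have $\Psi^2>1-ks$ for $s\ge s_0$. On $s\le s_0$, put $\Phi=\sqrt{1-ks}$ and $\varrho=\Psi/\Phi$. Equation~\eqref{sc} gives
\begin{align*}
\nabla\cdot(\Phi^2\nabla\varrho)&=-2\Phi\Psi\,[d+u_0^2(\Phi^2-\Psi^2)],\\
d(s)&=\tfrac34\kappa_0+\frac{\Delta\Phi}{2\Phi}+u_0^2(k-1)s .
\end{align*}
For large $\Lambda$, the function $d$ is increasing on $[0,s_0]$.

Suppose that $\min\varrho<1$. Since $\varrho(0)=1$ and $\varrho(s_0)>1$, the minimum lies at an interior point $s_1$. There the equation gives $d(s_1)<0$, so $d<0$ throughout the ball $s\le s_1$. But on this ball $\varrho$ has an interior maximum with value at least $1$, possibly at the center. There the equation gives $d\ge0$, a contradiction. Hence $\Psi^2\ge1-ks$ for all $s$, which means $\kappa\le k$. Since also $\kappa\ge\kappa_0>1$, the claim follows.

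\textit{Conclusion.} Let $\eta\ge1$. Step 4 shows that $\Lambda_*(\eta)$ exists, is unique and is strictly decreasing. At $\Lambda_*$, Eq.~\eqref{q1} and Step 3 give $q_0^2>\max(1-1/\eta,1/4)$. Equation~\eqref{gauss} then yields Eq.~\eqref{bounds}.

We have $U'=1-\eta p$. By Step 2, $U$ is strictly increasing if $\Lambda\le\Lambda_*$. If $\Lambda>\Lambda_*$, it has a single critical point at $s>0$, which is its minimum. In both cases the minimizing radius is unique, so it depends continuously on $\Lambda$. Theorem~\ref{t1} with $\Lambda=\lambda(1-t^3)$ now gives part (a).

Equation~\eqref{gauss} and Step 5 show that $\kappa$ is bounded, and $\kappa>1$ for $\Lambda>\Lambda_1$. This gives part (b).

Finally, let $\eta_c<\eta<1$. The set of $\Lambda$ with $\eta\kappa>1$ is nonempty. It is open, because $\kappa$ is a supremum of continuous functions. On the other hand, $\eta\kappa<1$ for $\Lambda\le\Lambda_1$ and, by Step 5, for all large $\Lambda$. As $t$ goes from $0$ to $1$, $\Lambda$ decreases from $\lambda$ to $0$. For large $\lambda$ it visits these three regions in the order stated in part (c). \epf

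\end{document}
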